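\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate,1]{label={(\roman*)}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\dd{\mathrm{d}}
\newcommand\K{\mathcal{K}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title{Non-explosion of Fleming--Viot systems driven by L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a system of $N$ L\'evy particles in which any particle that leaves an open set is restarted at the position of another. Let $\rho$ be the small-time positivity parameter of the process in its least favourable direction. Under a non-degeneracy condition, which is void on the line, we prove that rebirths cannot accumulate in a bounded $C^1$ set when $N\rho>1$. In particular, three or more particles suffice for every isotropic L\'evy process. The bound is optimal up to an absolute constant: a Cauchy process with drift gives an explosive system whenever $N\rho$ is small enough.

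\medskip\noindent
{\small\emph{2020 Mathematics Subject Classification.} 60G51, 60K35.}
\end{abstract}

\section{Introduction}

Let $X$ be a L\'evy process in $\RR^d$, with law $\PP_x$ when started from $x$, and write $\PP=\PP_0$. Take an open set $D$, with exit time
\[
  \tau=\inf\{t\ge0: X_t\notin D\}.
\]
The \emph{Fleming--Viot system} consists of $N\ge2$ particles which move in $D$ as independent copies of $X$. A particle that leaves $D$ dies, and is immediately reborn at the position of one of the other $N-1$, chosen uniformly. Let $T_n$ be the time of the $n$th death, and
\[
  \zeta=\lim_{n\to\infty}T_n .
\]
The system \emph{explodes} if $\zeta<\infty$. We call it \emph{non-explosive} if $\zeta=\infty$ almost surely for every initial configuration in $D^N$. The problem is to decide when this holds, that is, when the system is defined for all time.

There are answers for diffusions in sufficiently regular domains, and for two particles with symmetric dynamics. For $N\ge3$ and a process with infinitely many jumps, the question has to our knowledge remained open, even for the symmetric Cauchy process in an interval. We show that it is governed by the quantity
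\[
  \rho(X)=\liminf_{t\downarrow0}\ \inf_{|e|=1}\PP(e\cdot X_t\ge0).
\]
Our only other assumption is that, at small times, the direction of $X_t$ does not concentrate near a hyperplane:
\begin{equation}\label{H}\tag{H}
  \lim_{L\downarrow0}\ \limsup_{t\downarrow0}\ \sup_{|e|=1}
  \PP\bigl(|e\cdot X_t|<L|X_t|\bigr)=0 .
\end{equation}
The main result, in its simplest form, is the following.

\begin{theorem}\label{t:main}
Let $N\ge2$.
\begin{enumerate}
\item If \eqref{H} holds and $N\rho(X)>1$, the system is non-explosive in every bounded open set with $C^1$ boundary.
\item If $d=1$ and $\PP(X_t\ge0)\ge1/N$ for all small $t$, the system is non-explosive in $(0,\infty)$.
\item There is an absolute constant $c_*>0$ with the following property. If $X$ is a symmetric Cauchy process plus a negative drift, and $N\rho(X)\le c_*$, then the system in $(0,\infty)$ explodes almost surely. The system in $(0,1)$ explodes with positive probability when started in $(0,1/2]^N$.
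\end{enumerate}
\end{theorem}

Theorem~\ref{t:full} extends part (i) to Lipschitz sets with small constant. For stable processes and large $N$, it covers all bounded Lipschitz sets.

Condition \eqref{H} holds when $d=1$ and when $X$ is isotropic. By compactness of the sphere, it also holds when some rescaling of $X_t$ converges weakly, as $t\downarrow0$, to a law that charges no hyperplane. Part (i) therefore gives non-explosion for all $N\ge3$ for
\begin{itemize}
\item every symmetric L\'evy process on the line;
\item every isotropic L\'evy process in $\RR^d$;
\item every L\'evy process with non-degenerate Gaussian part, whatever its drift and jumps.
\end{itemize}
No density or scaling condition is placed on the L\'evy measure. A strictly stable process of index $\alpha\in(1,2)$ that is not confined to a hyperplane has $\rho(X)\ge1-1/\alpha$, so $N>\alpha/(\alpha-1)$ suffices however skewed it is. Part (iii) shows that the population size $1/\rho(X)$ has the correct order.

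The model is due to Burdzy, Ho{\l}yst, Ingerman and March \cite{BHIM,BHM}. It is used to simulate processes conditioned to survive, and non-explosion is a hypothesis of the general convergence theorems \cite{V,CDGR}. The original proof of non-explosion for Brownian motion turned out to be flawed. The statement was later proved under an interior ball condition by L\"obus \cite{L}, and in Lipschitz domains with small constant by Bieniek, Burdzy and Finch \cite{BBF}. More general diffusions are treated in \cite{GK,V}. Villemonais \cite{V} lists processes with unbounded killing rate among the open cases; a stable process killed on jumping out of $D$ is of this kind.

Kwa\'snicki \cite{K} settled the case $N=2$ for symmetric Hunt processes with finite reference measure, and left larger populations open. Lin and Lu \cite{LL} have recently constructed, for each $N\ge3$, a bounded domain in $\RR^3$ in which the Brownian system explodes, so some regularity of $D$ is necessary in part (i). Explosive diffusions on the half-line appear in \cite{BBF,BBP}. Part (ii) is a counterpart of the result of \cite{BBP} that Bessel particles of dimension at least $2/N$ do not explode.

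The closest earlier argument is that of \cite{BBF}. There, the death times of the particles are placed inside independent stable regenerative sets, built from Brownian excursions in a cone, and these sets have empty intersection. We replace the coupling by an inequality for the law of a single lifetime, and derive that inequality from the fluctuation theory of random walks. No boundary Harnack principle or heat kernel estimate is needed.

Section~\ref{s:criterion} reduces non-explosion to the inequality for lifetimes. Section~\ref{s:life} contains the estimates on lifetimes, and Section~\ref{s:proof} proves the main results. Section~\ref{s:remark} comments on variants and on the cases not covered.

\section{The schedule of deaths and a criterion for non-explosion}
\label{s:criterion}

In this section we construct the system one life at a time. The future death times of the particles then form a discrete-time process, for which we find a supermartingale.

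For any real exponent $q$, let $u_+^{q}$ equal $u^q$ if $u>0$ and $0$ otherwise. Given $\gamma\in(0,1)$, we say that $(X,D)$ has \emph{property} $\mathrm P(\gamma)$ if, for some $r_0>0$,
\begin{equation}\label{e:P}
  \EE_x\bigl[(r-\tau)_+^{-\gamma}\bigr]\le r^{-\gamma},
  \qquad x\in D,\ 0<r\le r_0 .
\end{equation}
Assume this property for the rest of the section. Letting $r\downarrow s$ shows that $\tau$ has no atom at $s\in(0,r_0)$. By the Markov property, it has no finite atom at all.

At step $0$, sample the whole path of each particle up to its exit from $D$. Call the exit times $\theta_0^1,\dots,\theta_0^N\in(0,\infty]$, and put $T_0=0$. At step $n\ge1$, let $T_n=\min_i\theta^i_{n-1}$. If $T_n=\infty$, nothing changes. Otherwise, the particle $i$ attaining the minimum chooses $j\ne i$ uniformly. We sample the whole of its next life, started from the position of particle $j$ at time $T_n$. If this life has length $\ell_n$, we set $\theta^i_n=T_n+\ell_n$ and leave the other $\theta^k$ unchanged.

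Since $\tau$ has no finite atoms, the finite $\theta_n^i$ are almost surely distinct. The construction therefore yields the Fleming--Viot system on $[0,\zeta)$. Let $\mathcal G_n$ be generated by everything sampled in steps $0,\dots,n$.

We will use the following consequence of quasi-left-continuity. Let $\tau_\delta$ be the first time at which $\dist(X_t,D^c)<\delta$. Then, almost surely,
\begin{equation}\label{e:qlc}
  \tau_\delta\uparrow\tau\quad\text{as }\delta\downarrow0 .
\end{equation}
Indeed, if the limit $\sigma\le\tau$ is finite, then $X_\sigma=\lim X_{\tau_\delta}\notin D$. Thus $X$ stays at positive distance from $D^c$ on compact subintervals of $[0,\tau)$.

The next lemma is a version of \cite[Lemma~5.2]{BBF}.

\begin{lemma}\label{l:all}
Almost surely on $\{\zeta<\infty\}$, we have $\theta^i_n\uparrow\zeta$ for every $i$.
\end{lemma}

\begin{proof}
The sequence $\theta_n^i$ is non-decreasing and bounded below by $T_{n+1}$, so its limit is at least $\zeta$. Consider the event that $\zeta<\theta^j_m$ for some $j$ and $m$. On this event, particle $j$ stays at positive distance from $D^c$ during $[T_m,\zeta]$. Hence there is a rational $s>0$ such that $\PP_y(\tau>s)\ge1/2$ at all the positions $y$ it visits in that period. It follows that
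\[
  \PP(\ell_n>s\mid\mathcal G_{n-1})\ge\frac1{2(N-1)},\qquad n>m .
\]
By the conditional Borel--Cantelli lemma, applied for each rational $s$, we get $\ell_n>s$ infinitely often. But a life of length greater than $s$ which begins after time $\zeta-s$ lasts beyond $\zeta$, and there are at most $N$ such lives. So the event is null.
\end{proof}

\begin{proposition}[Criterion]\label{p:crit}
If $(X,D)$ has property $\mathrm P(\gamma)$ and $N\gamma\ge1$, the system is non-explosive.
\end{proposition}

\begin{proof}
Fix $m$ and work on the $\mathcal G_m$-measurable event $\{T_{m+1}<\infty\}$. Put $b=T_{m+1}+r_0$ and
\[
  V_n=\int_0^b\prod_{i=1}^N(t-\theta_n^i)_+^{-\gamma}\,\dd t,\qquad n\ge m .
\]
We have $V_m<\infty$, because $\gamma<1$ and the finite $\theta_m^i$ are distinct. At step $n+1$ only one factor changes, from $r_+^{-\gamma}$ to $(r-\ell_{n+1})_+^{-\gamma}$, where $r=t-T_{n+1}\le r_0$. By \eqref{e:P} and Tonelli's theorem, $\EE[V_{n+1}\mid\mathcal G_n]\le V_n$. Hence $V_n$ converges almost surely to a finite limit.

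On $\{\zeta<b\}$, however, Lemma~\ref{l:all} and Fatou's lemma give
\[
  \liminf_{n\to\infty}V_n\ge\int_\zeta^b(t-\zeta)^{-N\gamma}\,\dd t=\infty .
\]
So this event is null. If $\zeta<\infty$, then $\zeta<T_{m+1}+r_0$ for some $m$, and the result follows.
\end{proof}

\section{Lifetimes in nearly flat sets}
\label{s:life}

We now study a single particle. On the half-line, property $\mathrm P(\gamma)$ holds because $\tau$ is a descending ladder time. In a nearly flat set we obtain an approximate form of the same inequality. To absorb the error we need two further estimates: a lower bound on the tail of $\tau$, and an upper bound on its concentration.

\subsection{Ladder epochs and the half-line}

Fix $\rho\in(0,1)$. Define $a_k$ by $\sum_{k\ge0}a_kz^k=(1-z)^{\rho-1}$, and set $a_k=0$ for $k<0$. Then
\begin{equation}\label{e:a}
  a_k\sim k^{-\rho}/\Gamma(1-\rho),\qquad k\to\infty .
\end{equation}
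For a real random walk $Y$, call $k$ a \emph{ladder epoch} if $Y_k<Y_j$ for all $0\le j<k$.

\begin{lemma}\label{l:ladder}
Let $Y$ be a real random walk in some filtration, with $Y_0=0$ and $\PP(Y_k\ge0)\ge\rho$ for $k\le M$. Let $\nu$ be a stopping time, and let $\mathcal A$ be the event that $\nu$ is a finite ladder epoch. Then, for $k\le M$,
\[
  \PP(Y_1<0,\dots,Y_k<0)\le a_k
  \qquad\text{and}\qquad
  \EE[a_{k-\nu};\mathcal A]\le a_k .
\]
\end{lemma}

\begin{proof}
Let $v_k=\PP(Y_1<0,\dots,Y_k<0)$, with $v_0=1$ and $v_k=0$ for $k<0$. Sparre Andersen's formula \cite[\S XII.7]{F} states that
\[
  \sum_{k\ge0}v_kz^k=\exp\sum_{k\ge1}\frac{z^k}{k}\PP(Y_k<0).
\]
Thus $a$ is the convolution $v*b$, where $b$ has generating function
\[
  \exp\sum_{k\ge1}\frac{z^k}{k}\bigl(\PP(Y_k\ge0)-\rho\bigr).
\]
Here $b_0=1$ and $b_1,\dots,b_M\ge0$, which gives the first claim.

By time reversal, $v_k$ is the probability that $k$ is a ladder epoch. If $\nu$ is a ladder epoch, and $k-\nu$ is one for the walk shifted by $\nu$, then $k$ is a ladder epoch. So $\EE[v_{k-\nu};\mathcal A]\le v_k$. Convolving with $b$ gives the second claim.
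\end{proof}

\begin{proposition}\label{p:half}
If $d=1$ and $\PP(X_t\ge0)\ge\rho$ for $t\le r_0$, then $(X,(0,\infty))$ has property $\mathrm P(\rho)$.
\end{proposition}

\begin{proof}
Let $0<\delta<x$ and $r\le r_0$. Put $h=r/k$, and let $\nu$ be the first $j$ with $X_{jh}<\delta$. When finite, $\nu$ is a ladder epoch of $(X_{jh}-x)_{j\ge0}$. Hence $\EE_x[a_{k-\nu}/a_k;\nu<\infty]\le1$. By right-continuity, $h\nu\to\tau_\delta$ as $k\to\infty$. Fatou's lemma and \eqref{e:a} give $\EE_x[(1-\tau_\delta/r)_+^{-\rho}]\le1$. Now let $\delta\downarrow0$, using \eqref{e:qlc} and Fatou's lemma again.
\end{proof}

\subsection{An approximate inequality and the tail of the lifetime}

For a unit vector $e$ and $L\in(0,1)$, consider the closed convex cone
\[
  \K(e,L)=\{v\in\RR^d: e\cdot v\ge L|v|\}.
\]
A set $D$ is \emph{$L$-flat at scale $R\in(0,\infty]$} if for every $y\in\RR^d$ there is a unit vector $e$ such that
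\begin{equation}\label{e:flat}
  z,z'\in B(y,R),\quad z\in D,\quad z'-z\in\K(e,L)
  \quad\Longrightarrow\quad z'\in D .
\end{equation}
It is \emph{$L$-flat} if this holds at some scale. An $L$-flat set is $L'$-flat for all $L'\in(L,1)$. Suppose a bounded open set is locally the region above a graph with Lipschitz constant $\ell>0$. By compactness, it is $\ell(1+\ell^2)^{-1/2}$-flat. In particular, a bounded $C^1$ open set is $L$-flat for every $L$. The cone $\K(e,L)$ and its interior are $L$-flat at scale $\infty$.

We say that $(X,D)$ is \emph{$(\rho,\eps,t_0)$-admissible} if the following conditions hold for some $L$ and $R$.
\begin{enumerate}
\item Either $D$ is open, or $D$ is closed and $X$ is compound Poisson.
\item $D$ is $L$-flat at scale $R$, and $\PP(\sup_{t\le2t_0}|X_t|\ge R)\le\eps$.
\item For all unit vectors $e$ and all $t\le2t_0$,
\[
  \PP(e\cdot X_t\ge0)\ge\rho,\qquad \PP(|e\cdot X_t|<L|X_t|)\le\eps .
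\]
\end{enumerate}
The first condition ensures that $\tau>0$, and that $X_\tau\notin D$ when $\tau<\infty$.

By a \emph{potential} we mean a function
\begin{equation}\label{e:pot}
  f(s)=\int_0^1(t-s)_+^{-\rho}g(t)\,\dd t,\qquad s\in[0,\infty],
\end{equation}
whose density $g\ge0$ is bounded and piecewise continuous. A potential is continuous and vanishes on $[1,\infty]$. If $f$ is a potential, so is $f(\delta+\cdot)$.

\begin{lemma}\label{l:approx}
Let $f$ be a potential and $\eta>0$. There is $\eps=\eps(\rho,f,\eta)>0$ such that, for every $(\rho,\eps,t_0)$-admissible pair,
\[
  \EE_y f(\tau/r)\le f(0)+\eta,\qquad y\in D,\ 0<r\le t_0 .
\]
\end{lemma}

\begin{proof}
Take integers $1\le i\le M$. Put $h=r/M$ and $\nu=\min\{k:X_{kh}\notin D\}$. Let $e$ be associated with $y$ in \eqref{e:flat}, and write $\K=\K(e,L)$ and $Y_k=e\cdot(X_{kh}-y)$. An increment of $X$ over a time at most $2t_0$ lies outside $\K\cup(-\K)$ with probability at most $\eps$. We proceed in two steps.

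\emph{1. The index $\nu$ is likely to be a ladder epoch.}
Suppose that $X$ stays in $B(y,R)$ up to time $2r$, and that $X_{kh}-X_{jh}\in\K\cup(-\K)$ for all $j<k\le M$. This fails with probability at most $(M^2+1)\eps$. If also $j<\nu\le M$, then $X_{\nu h}-X_{jh}\notin\K$ by \eqref{e:flat}. This increment is then a non-zero element of $-\K$, so $Y_\nu<Y_j$. Thus either $\nu>M$ or $\nu$ is a ladder epoch of $Y$.

Set
\[
  f_M(j)=\Gamma(1-\rho)M^{\rho-1}\sum_{k=0}^Ma_{k-j}\,g(k/M),
  \qquad \Delta_M=\sup_{j\ge0}|f_M(j)-f(j/M)| .
\]
Then $\Delta_M\to0$. Indeed, for fixed $\delta>0$ and large $M$, the terms with $k-j\le\delta M$ contribute $O(\delta^{1-\rho})$. By \eqref{e:a}, the other terms are asymptotically a Riemann sum for the corresponding part of \eqref{e:pot}, uniformly in $j$. Lemma~\ref{l:ladder} gives $\EE_y[f_M(\nu);\mathcal A]\le f_M(0)$, and therefore
\begin{equation}\label{e:step1}
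  \EE_yf(\nu/M)\le f(0)+2\Delta_M+(M^2+1)\eps\|f\|_\infty .
\end{equation}

\emph{2. The time $\nu h$ is likely to be close to $\tau$.}
For fixed $u\in[0,h)$, the Markov property at time $h-u$ gives
\[
  \rho\,\PP(e\cdot X_{u+jh}>0,\ 0\le j<i)
  \le\PP(e\cdot X_{jh}>0,\ 1\le j\le i)\le a_i .
\]
The last inequality is Lemma~\ref{l:ladder} for $-Y$.

On $\{\tau\le r\}$, choose $u\in[0,h)$ so that $\tau+u$ is a multiple of $h$, and let $W_j=X_{\tau+u+jh}-X_\tau$. A vector $v\in\K\cup(-\K)$ with $e\cdot v\le0$ belongs to $-\K$. So, by the strong Markov property, some $W_j$ with $j<i$ belongs to $-\K$, except with conditional probability at most $a_i/\rho+i\eps$. If moreover $X$ stays in $B(y,R)$ up to time $2r$, then $X_\tau\notin D$ and \eqref{e:flat} force $X_\tau+W_j\notin D$. In that case $\tau\le\nu h\le\tau+ih$.

On $\{\tau>r\}$ we have $f(\tau/r)=0$. Writing $\omega$ for the modulus of continuity of $f$, we conclude that
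\[
  \EE_yf(\tau/r)\le\EE_yf(\nu/M)+\omega(i/M)+\bigl(a_i/\rho+(i+1)\eps\bigr)\|f\|_\infty .
\]
Combine this with \eqref{e:step1}. Choose first $i$ large, then $M$ large, and finally $\eps$ small.
\end{proof}

An additive error is too crude when the starting point is very near the boundary. We turn it into a relative error by means of the function
\[
  m_x(r)=\EE_x[(\tau/r)\wedge1].
\]
Let $f\ge0$ be any measurable function with $f(s)\le f(0)+As$ on $[0,1/4]$, where $A\ge0$. Let $0<\delta\le1/4$, and suppose that
\begin{equation}\label{e:add}
  \EE_yf(\delta+\tau/r)\le f(\delta)+\delta,\qquad y\in D .
\end{equation}
The Markov property at time $\delta r$ then gives
\begin{equation}\label{e:rel}
\begin{split}
  \EE_xf(\tau/r)&\le\EE_xf\bigl((\tau/r)\wedge\delta\bigr)+\delta\,\PP_x(\tau>\delta r)\\
  &\le f(0)+(A+1)\,\delta\,m_x(\delta r).
\end{split}
\end{equation}

\begin{lemma}[Tail of the lifetime]\label{l:tail}
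Let $0<\beta<\rho$. There is $\eps_1=\eps_1(\rho,\beta)>0$ such that, for every $(\rho,\eps_1,t_0)$-admissible pair,
\[
  m_x(s)\le\frac{2}{1-\rho}\Bigl(\frac rs\Bigr)^{1-\beta}m_x(r),
  \qquad x\in D,\ 0<s\le r\le t_0 .
\]
\end{lemma}

\begin{proof}
Let $w_x(r)=1-\EE_x[(1-\tau/r)_+^{1-\rho}]$. This function is non-increasing, tends to $1$ as $r\downarrow0$, and satisfies
\begin{equation}\label{e:wm}
  (1-\rho)m_x\le w_x\le m_x .
\end{equation}
The function $f(s)=(1-s)_+^{1-\rho}-(\frac12-s)_+^{1-\rho}$ is the potential with density $(1-\rho)\mathbf 1_{[1/2,1]}$. It is smooth on $[0,1/4]$, and
\[
  f(0)-\EE_xf(\tau/r)=w_x(r)-2^{\rho-1}w_x(r/2).
\]
Let $A$ be its Lipschitz constant on $[0,1/4]$, and $C=(A+1)/(1-\rho)$. Fix $\delta=2^{-k}\le1/4$ so small that $2^{\rho-1}-C\delta^\beta\ge2^{\beta-1}$. Let $\eps_1$ be given by Lemma~\ref{l:approx} for $f(\delta+\cdot)$ and $\eta=\delta$. Then \eqref{e:add} holds, and \eqref{e:rel} yields
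\begin{equation}\label{e:rec}
  w_x(r)\ge2^{\rho-1}w_x(r/2)-C\delta\,w_x(\delta r),\qquad r\le t_0 .
\end{equation}

We claim that $w_x(r/2)\le2^{1-\beta}w_x(r)$ for all $r\le t_0$. For fixed $x$, this holds when $r$ is small, since $w_x(0+)=1$. Suppose it holds at all arguments up to $r/2$. Then $w_x(\delta r)\le\delta^{\beta-1}w_x(r/2)$, and \eqref{e:rec} shows that it holds at $r$. The claim follows by induction over dyadic intervals.

By the claim and monotonicity, $w_x(s)\le2(r/s)^{1-\beta}w_x(r)$. It remains to apply \eqref{e:wm}.
\end{proof}

\subsection{Concentration of the lifetime}

Seen backwards from its exit time, the path must avoid a cone. We bound the probability of avoiding a cone in terms of the probability of staying in it.

Let $\beta,L'\in(0,1)$, and let $\nu(e,h)$ be the first $k$ with $X_{kh}\notin\K(e,L')$. We say that $X$ satisfies \emph{condition} $\mathrm C(\beta,L')$ if there are $c,t_1>0$ such that, for every unit vector $e$,
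\begin{equation}\label{e:C}
\begin{aligned}
  \PP\bigl(X_t\in\K(e,L')\bigr)&\ge c &&\text{for } t\le t_1,\\
  \EE[\nu(e,h)\wedge n]&\ge cn^\beta &&\text{for } n\ge1,\ 0<h\le t_1/n .
\end{aligned}
\end{equation}

\begin{lemma}\label{l:cone}
If \eqref{H} holds and $0<\beta<\rho(X)$, then $X$ satisfies $\mathrm C(\beta,L')$ for some $L'$.
\end{lemma}

\begin{proof}
Take $\rho\in(\beta,\rho(X))$ and $0<\eps\le\eps_1(\rho,\beta)$ with $\rho+\eps<\rho(X)$. Choose $L'$ and $t_2$ such that, for all $e$ and all $t\le t_2$,
\[
  \PP(e\cdot X_t\ge0)\ge\rho+\eps/2,\qquad\PP(|e\cdot X_t|<L'|X_t|)\le\eps/2 .
\]
Put $t_1=\eps t_2/4$. The first bound in \eqref{e:C} holds with $c=\rho$.

Let $\Lambda$ be an independent Poisson process of rate $1$, with holding times $E_1,E_2,\dots$. Consider the compound Poisson process $X'_t=X_{h\Lambda(t/h)}$. For $t\le2t_1$, Markov's inequality gives $\PP(h\Lambda(t/h)>t_2)\le\eps/2$. So $(X',\K(e,L'))$ is $(\rho,\eps,t_1)$-admissible, with $R=\infty$.

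Started from $0$, the process $X'$ leaves the cone at time $h(E_1+\dots+E_\nu)$, where $\nu=\nu(e,h)\ge1$. Let $m_0'$ be the function $m_0$ for this pair. Jensen's inequality, applied conditionally on $\nu$, and Lemma~\ref{l:tail} give
\[
  \EE[\nu\wedge n]\ge n\,m'_0(nh)\ge\frac{1-\rho}2\,n^\beta m_0'(h)
  \ge\frac{1-\rho}2\,\EE[E_1\wedge1]\,n^\beta. \qedhere
\]
\end{proof}

\begin{lemma}[Concentration]\label{l:conc}
Suppose that $X$ satisfies $\mathrm C(\beta,L')$. Let $0<L<L'$ and $0<\gamma<\beta$. There is a constant $C_1$ with the following property. For each open $L$-flat set $D$ there is $r_1>0$ such that
\begin{equation}\label{e:conc}
  \EE_x\bigl[(1-\tau/r)^{-\gamma};\ 1-a<\tau/r<1\bigr]\le C_1a^{\beta-\gamma}
\end{equation}
for all $x\in D$, $0<r\le r_1$ and $0<a\le1$.
\end{lemma}

\begin{proof}
Let $D$ be $L$-flat at scale $R<\infty$. Constants called $C$ do not depend on $D$ or $R$. We take $r_1\le t_1$, and reduce it below as needed.

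Fix $\K=\K(e,L')$. Under $\PP$, let $S_k=X_{kh}$ and $\sigma=\min\{k\ge1:S_k\in\K\}$. We begin with a duality argument in the manner of Greenwood and Shaked \cite{GS}. Iterating $\sigma$ on the increments of $S$ produces a renewal process. If $S_k-S_j\in\K$ for all $j<k$, then $k$ is a renewal time; to see this, take $j$ to be the last renewal before $k$. By time reversal, $k$ is therefore a renewal time with probability at least $\PP(\nu(e,h)>k)$. Decomposing at the last renewal up to $n$, we get
\[
  1\ge\sum_{k=0}^n\PP(\nu(e,h)>k)\,\PP(\sigma>n-k)\ge\EE[\nu(e,h)\wedge n]\,\PP(\sigma>n).
\]
Hence $\PP(\sigma>n)\le c^{-1}n^{-\beta}$ and $\EE[\sigma\wedge n]\le Cn^{1-\beta}$ whenever $nh\le t_1$.

Apply Dynkin's formula to a smooth non-negative function which vanishes at $0$ and equals $1$ outside $B(0,R)$. This gives $\PP(|X_U|\ge R)\le C_R\,\EE U$ for bounded stopping times $U$. Take $U=h(\sigma\wedge n)$, and assume $C_Rr_1\le c/2$. For $nh\le r_1$ we obtain
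\begin{equation}\label{e:avoid}
\begin{split}
  \PP\bigl(S_k\notin\K\cap B(0,R),\ 1\le k\le n\bigr)
  &\le\PP(\sigma>n)+\PP(|X_U|\ge R)\\
  &\le Cn^{-\beta}.
\end{split}
\end{equation}
We also have $\PP(-X_t\in\K\cap B(0,R))\ge c/2$ for $t\le r_1$.

Let $\mathcal N$ be a finite $(L'-L)$-net of the unit sphere. Every cone $\K(e,L)$ contains $\K(e',L')$ for some $e'\in\mathcal N$. By \eqref{e:flat}, for each $z\notin D$ there is therefore $e'\in\mathcal N$ with
\begin{equation}\label{e:ext}
  z-\bigl(\K(e',L')\cap B(0,R)\bigr)\subset D^c .
\end{equation}
Let $0<h\le r\le r_1$ and $n=\lfloor r/h\rfloor$. The strong Markov property and \eqref{e:ext} at $z=X_\tau$ give
\[
  \tfrac c2\,\PP_x(r-h<\tau\le r)\le\PP_x(\tau>r-h,\ X_r\notin D).
\]
On the last event, apply \eqref{e:ext} at $z=X_r$. For some $e'\in\mathcal N$, the walk $(X_r-X_{r-kh})_{1\le k\le n}$ must avoid $\K(e',L')\cap B(0,R)$. This walk has the law of $S$. So \eqref{e:avoid} and a union bound over $\mathcal N$ yield
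\[
  \PP_x(r-h<\tau\le r)\le C(h/r)^\beta .
\]
Summing over the ranges $2^{-j-1}a\le1-\tau/r<2^{-j}a$, $j\ge0$, gives \eqref{e:conc}.
\end{proof}

\section{Non-explosion and explosion}
\label{s:proof}

We can now verify the criterion of Section~\ref{s:criterion}. After that we turn to the explosive example, which needs a separate argument.

\subsection{Non-explosion}

\begin{proposition}\label{p:flat}
Suppose that \eqref{H} holds and $0<\gamma<\rho(X)$. There is $L\in(0,1)$, depending only on $X$ and $\gamma$, such that $(X,D)$ has property $\mathrm P(\gamma)$ for every open $L$-flat set $D$.
\end{proposition}

\begin{proof}
Fix $\gamma<\beta<\rho<\rho(X)$. Let $c_0=1/\mathrm B(1-\rho,\rho-\gamma)$, where $\mathrm B$ is the beta function, and put
\[
  f(s)=(1-s)_+^{-\gamma}-\frac{c_0}{1-\rho}(1-s)_+^{1-\rho}.
\]
By the beta integral, $f$ has the form \eqref{e:pot}, with the non-negative, integrable but unbounded density
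\[
  g(t)=c_0\bigl((1-t)^{\rho-\gamma-1}-1\bigr).
\]
Let $A$ be the Lipschitz constant of $f$ on $[0,1/4]$. Fix $\delta\in(0,1/4]$ with
\begin{equation}\label{e:delta}
  \frac{2(A+1)}{1-\rho}\,\delta^\beta\le c_0 .
\end{equation}

We first establish \eqref{e:add} for this $f$. Let $L'$ be given by Lemma~\ref{l:cone}, and let $D$ be open and $L'/2$-flat, so that Lemma~\ref{l:conc} applies. Let $f_k$ be the potential with density $g\wedge k$. Then $0\le(f-f_k)(s)\le(1-s)_+^{-\gamma}$, and $f_k\to f$ uniformly on compact subsets of $[0,1)$.

Put $r'=(1-\delta)r$, so that $1-\delta-\tau/r=(1-\delta)(1-\tau/r')$. Apply \eqref{e:conc} at $r'$. For $y\in D$, $r\le r_1$ and $0<a\le1$, this gives
\[
  \EE_y(f-f_k)(\delta+\tau/r)
  \le\sup_{s\le1-(1-\delta)a}(f-f_k)(s)+2C_1a^{\beta-\gamma}.
\]
Choose $a$, and then $k$, so that the right-hand side is at most $\delta/2$. These choices do not depend on $D$. Let $\eps_2$ be given by Lemma~\ref{l:approx} for $f_k(\delta+\cdot)$ and $\eta=\delta/2$, and put $\eps=\eps_1(\rho,\beta)\wedge\eps_2$.

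By \eqref{H}, there is $L\le L'/2$ such that $\sup_e\PP(|e\cdot X_t|<L|X_t|)\le\eps$ for all small $t$. If $D$ is open and $L$-flat, the pair $(X,D)$ is then $(\rho,\eps,t_0)$-admissible for some $t_0>0$. Hence \eqref{e:add} holds for $r\le r_0:=t_0\wedge r_1$.

For such $r$, we use \eqref{e:rel} and \eqref{e:wm} to find
\begin{align*}
  \EE_x\bigl[(1-\tau/r)_+^{-\gamma}\bigr]-1
  &=\EE_xf(\tau/r)-f(0)-\frac{c_0}{1-\rho}\,w_x(r)\\
  &\le(A+1)\,\delta\,m_x(\delta r)-c_0\,m_x(r).
\end{align*}
By Lemma~\ref{l:tail} and \eqref{e:delta}, the last expression is at most $0$. This is \eqref{e:P}.
\end{proof}

A stable process can jump out of a corner. As a result, the Lipschitz constant need not be small if we accept a small exponent.

\begin{proposition}\label{p:stable}
Let $X$ be strictly stable of index $\alpha\in(0,2)$, with L\'evy measure of full support. If $D$ is open and $L$-flat for some $L<1$, then $(X,D)$ has property $\mathrm P(\gamma)$ for some $\gamma\in(0,1)$.
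\end{proposition}

\begin{proof}
Fix $L'\in(L,1)$ and $\kappa=(1-L')/4$, so that $B(e,2\kappa)\subset\K(e,L')$. Choose $b_0$ with $\PP(\sup_{s\le1}|X_s|<\kappa b_0)\ge1/2$.

We first consider the exit time $\tau$ from any open set $G$ which is $L'$-flat at scale $R$. Let $t>0$ be such that $b:=b_0t^{1/\alpha}\le R/2$. For each $y\in G$, the set $G$ contains a ball $B(y+be,2\kappa b)$. Let $J$ be the time of the first jump larger than $b/2$, and let $U=J\wedge\tau\wedge t$. Such jumps occur at rate $\lambda_0/t$ for a constant $\lambda_0$. Jumps in $B(be,\kappa b)$ are among them, and occur at rate at least $\lambda_1/t$, where $\lambda_1>0$ does not depend on $e$. The compensation formula gives
\begin{gather*}
  \PP_x(J\le\tau\wedge t)=\lambda_0\,\EE_x[U]/t,\\
  \PP_x\bigl(J\le\tau\wedge t,\ \dist(X_J,G^c)\ge\kappa b\bigr)\ge\lambda_1\,\EE_x[U]/t .
\end{gather*}
The first line implies $m_x(t)\le(1+\lambda_0)\EE_x[U]/t$. The second, with the strong Markov property at $J$, implies $\PP_x(\tau>t)\ge\lambda_1\EE_x[U]/(2t)$. So there is $\beta\in(0,1)$, depending only on $X$ and $L'$, such that
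\begin{equation}\label{e:jump}
  \PP_x(\tau>t)\ge\beta\,m_x(t).
\end{equation}
Since $t\,m_x(t)=\int_0^t\PP_x(\tau>s)\,\dd s$, it follows that $t^{1-\beta}m_x(t)$ is non-decreasing in this range of $t$.

Now let $G$ be the interior of $\K(e,L')$, with $R=\infty$. By scaling and the Markov property at time $1$,
\[
  \EE[\nu(e,h)\wedge n]\ge\EE[n\,m_{X_1}(n);X_1\in G]
  \ge\tfrac12n^\beta\,\PP\bigl(X_1\in B(b_0e,\kappa b_0)\bigr).
\]
The law of $X_1$ has full support, so the last probability is bounded below uniformly in $e$. Thus $\mathrm C(\beta,L')$ holds.

Finally take $G=D$ and $\gamma_1=\beta/2$, and let $r$ be small. On $\{\tau\le r/2\}$ we have $(1-\tau/r)^{-\gamma_1}-1\le2\tau/r$. On $\{\tau>r/2\}$, an event of probability at most $2m_x(r)$, we apply the Markov property at $r/2$ and \eqref{e:conc} with $a=1$. Together these give
\[
  \EE_x\bigl[(1-\tau/r)^{-\gamma_1}-1;\ \tau<r\bigr]\le C\,m_x(r).
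\]
For $\gamma\le\gamma_1$ and $u\ge1$, convexity gives $u^\gamma-1\le(\gamma/\gamma_1)(u^{\gamma_1}-1)$. Choose $\gamma\in(0,\gamma_1]$ with $C\gamma/\gamma_1\le\beta$. Then \eqref{e:jump} yields
\[
  \EE_x\bigl[(1-\tau/r)^{-\gamma}-1;\ \tau<r\bigr]\le\PP_x(\tau>r),
\]
which implies \eqref{e:P}.
\end{proof}

The following theorem contains parts (i) and (ii) of Theorem~\ref{t:main}.

\begin{theorem}\label{t:full}
The Fleming--Viot system with $N\ge2$ particles is non-explosive in each of the following cases.
\begin{enumerate}
\item Condition \eqref{H} holds, $N\rho(X)>1$, and $D$ is open and $L$-flat, where $L>0$ depends only on $X$ and $N$. This includes all bounded $C^1$ open sets, and all bounded Lipschitz open sets with small enough constant.
\item $D=(0,\infty)$ and $\PP(X_t\ge0)\ge1/N$ for all small $t$.
\item $X$ is strictly stable of index $\alpha<2$ with L\'evy measure of full support, $D$ is any bounded Lipschitz open set, and $N$ is at least a finite constant $N_0(X,D)$.
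\end{enumerate}
\end{theorem}

\begin{proof}
In cases (i) and (ii), Propositions~\ref{p:flat} and~\ref{p:half} respectively give property $\mathrm P(1/N)$. In case (iii), Proposition~\ref{p:stable} gives $\mathrm P(\gamma)$ for some $\gamma$, and we take $N_0=\lceil1/\gamma\rceil$. Proposition~\ref{p:crit} applies in each case.
\end{proof}

\begin{remark}
Since $\tau$ has no finite atoms, almost surely no particle dies or jumps at the instant when another dies. Theorem~\ref{t:full} thus verifies Hypothesis A($N$) of \cite{V}. Let $\mu_t$ be the empirical measure of the particles, with $\mu_0$ deterministic and $\PP_{\mu_0}(\tau>t)>0$. For bounded measurable $\varphi\ge0$, \cite[Theorem~1]{V} then gives
\[
  \EE\bigl|\mu_t(\varphi)-\EE_{\mu_0}[\varphi(X_t)\mid\tau>t]\bigr|
  \le\frac{2(1+\sqrt2)\,\|\varphi\|_\infty}{\sqrt N\ \PP_{\mu_0}(\tau>t)} .
\]
\end{remark}

\subsection{Explosion for the Cauchy process with drift}

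Let $X_t=\lambda Z_t-t$, where $\lambda>0$ and $Z$ is the symmetric Cauchy process with L\'evy measure $\dd y/(\pi y^2)$. Up to a linear change of time, this is the process in Theorem~\ref{t:main}(iii). Here
\[
  \rho(X)=\pi^{-1}\arctan\lambda .
\]
By Propositions~\ref{p:half} and~\ref{p:flat}, the exit times from $(0,\infty)$ and $(0,1)$ have no finite atoms. Both systems are therefore defined up to $\zeta$.

We need a smooth substitute for the position of the highest particle which, on average, does not increase at a rebirth. For $x\in\RR^N$ with $\bar x:=\max_ix_i>0$, put
\[
  p=5\log N,\qquad S_q(x)=\sum_{i=1}^N(x_i)_+^q,\qquad
  H(x)=\Bigl(\frac{S_{2p}(x)}{S_p(x)}\Bigr)^{1/(2p)} .
\]
Since $p>3$, the function $H$ is $C^2$ on $\{\bar x>0\}$. It is homogeneous of degree $1/2$. From $\bar x^p/N\le S_{2p}/S_p\le\bar x^p$ we get
\begin{equation}\label{e:Hb}
  0.9\sqrt{\bar x}\le H(x)\le\sqrt{\bar x}.
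\end{equation}
With $e_1,\dots,e_N$ the coordinate vectors, the generator of $N$ independent copies of $X$ acts by
\[
  \mathcal LH(x)=-\sum_i\partial_iH(x)+\frac\lambda\pi\sum_i\int_0^\infty
  \frac{H(x+ye_i)+H(x-ye_i)-2H(x)}{y^2}\,\dd y .
\]

\begin{lemma}\label{l:H}
\begin{enumerate}
\item Suppose that $x_i\le0$ and the other coordinates of $x$ are positive. Let $x^{ij}$ be obtained from $x$ by replacing $x_i$ with $x_j$. Then
\[
  \frac1{N-1}\sum_{j\ne i}H(x^{ij})\le H(x).
\]
\item There is an absolute constant $C_2$ such that
\[
  \mathcal LH(x)\le\bigl(C_2\lambda N-\tfrac13\bigr)\bar x^{-1/2},\qquad x\in(0,\infty)^N .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $j\ne i$, let $b_j=x_j^p/S_p(x)$, and put $Q=\sum_{j\ne i}b_j^2$. Then
\[
  \Bigl(\frac{H(x^{ij})}{H(x)}\Bigr)^{2p}=\frac{1+b_j^2/Q}{1+b_j}.
\]
Since $\sum_{j\ne i}b_j(b_j-Q)=0$, we have
\[
  \sum_{j\ne i}\Bigl(\frac{1+b_j^2/Q}{1+b_j}-1\Bigr)
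  =\sum_{j\ne i}\frac{b_j(b_j-Q)}{Q}\Bigl(\frac1{1+b_j}-\frac1{1+Q}\Bigr)\le0 .
\]
The claim follows from Jensen's inequality.

(ii) By homogeneity we may assume $\bar x=1$. Then $S_{2p-1}\ge S_{2p}$. H\"older's inequality gives $S_{p-1}\le N^{1/p}S_p^{1-1/p}\le\exp(1/5)S_p$. Hence
\[
  \sum_i\partial_iH=\frac H2\Bigl(\frac{2S_{2p-1}}{S_{2p}}-\frac{S_{p-1}}{S_p}\Bigr)
  \ge0.45\,\bigl(2-\exp(1/5)\bigr)>\frac13 .
\]

We turn to the integrals; all constants below are absolute. By \eqref{e:Hb}, the range $y>1/100$ contributes at most $C$ for each $i$.

For the remaining range, let $u_{i,q}=(x_i)_+^{q-2}/S_q$, where $q\in\{p,2p\}$. Both $|\partial_i^2\log S_q|$ and $(\partial_i\log S_q)^2$ are at most $q^2u_{i,q}$. Therefore
\[
  |\partial_i^2H|\le3pH\,(u_{i,p}+u_{i,2p}).
\]
Let $|y|\le1/100$. If $x_i\le1/2$, another coordinate equals $1$, and so
\[
  u_{i,q}(x+ye_i)\le0.51^{\,q-2}\le C/p .
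\]
If $x_i>1/2$, the shift multiplies $x_i$ by a factor in $[0.98,1.02]$. As $q\le10\log N$, we get
\[
  u_{i,q}(x+ye_i)\le4\Bigl(\frac{1.02}{0.98}\Bigr)^q\frac{x_i^q}{S_q(x)}
  \le4\sqrt N\,\frac{x_i^q}{S_q(x)} .
\]
Summing over $i$ gives
\[
  \sum_i\sup_{|y|\le1/100}|\partial_i^2H(x+ye_i)|\le C\bigl(N+p\sqrt N\bigr)\le C'N .
\]
By Taylor's theorem, the range $y\le1/100$ contributes at most $C'N$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
Since $\lambda=\tan\pi\rho(X)$, we can choose $c_*$ so that $N\rho(X)\le c_*$ implies $C_2\lambda N\le1/12$. Let $\mathbf X_t$ be the configuration of the system in $(0,\infty)$, started from $x$, and let $\bar X_t$ be its largest coordinate. We claim that, for each $n$,
\[
  H(\mathbf X_{t\wedge T_n})+\frac14\int_0^{t\wedge T_n}\bar X_s^{-1/2}\,\dd s
\]
is a supermartingale in the natural filtration of the system.

Consider the free motion from one rebirth up to and including the next death. The $N-1$ survivors stay away from $0$, so the configuration and its left limits remain in $\{\bar x>0\}$, and It\^o's formula applies to $H$. The jump integrals are locally bounded by \eqref{e:Hb}. Lemma~\ref{l:H}(ii) controls the drift, and Lemma~\ref{l:H}(i) controls the rebirth that follows. The displayed process is thus a non-negative local supermartingale, which proves the claim.

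Apply the maximal inequality and \eqref{e:Hb}, and let $n\to\infty$. For every $a>0$ we obtain
\[
  \PP(\bar X_t\ge a\text{ for some }t<\zeta)\le\frac{\sqrt{\bar x}}{0.9\sqrt a},
  \qquad
  \EE\int_0^\zeta\bar X_s^{-1/2}\,\dd s\le4\sqrt{\bar x}.
\]
So, almost surely, $\bar X$ is bounded on $[0,\zeta)$ and the integral is finite. This forces $\zeta<\infty$.

The systems in $(0,1)$ and $(0,\infty)$ can be coupled to agree until a particle enters $[1,\infty)$. If $\bar x\le1/2$, the first bound shows that this happens before $\zeta$ with probability less than $4/5$. Hence the system in $(0,1)$ explodes with probability at least $1/5$.
\end{proof}

\section{Remarks on other rebirth rules and the remaining cases}
\label{s:remark}

In the proof of Theorem~\ref{t:full}, the uniform choice of a survivor was used only in Lemma~\ref{l:all}. The theorem therefore holds for any rule which, given the current configuration, selects each survivor with probability bounded below by a positive constant.

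Three questions are not settled here. We have located the general threshold for $N\rho(X)$ only between $c_*$ and $1$. The borderline case $N\rho(X)=1$ is not covered in bounded sets, although for symmetric processes the case $N=2$ is the subject of \cite{K}. Finally, \eqref{H} excludes processes whose coordinates move on different scales, such as a pair of independent stable processes with different indices. For those, a smooth boundary need not look flat in the natural scaling of the process.

\end{document}
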